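\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\chit}[1]{\tilde{\chi}^{(#1)}}

\title{Ising $n$-fold integrals as diagonals of explicit rational functions:\\
a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Bostan, Boukraa, Christol, Hassani
and Maillard that the $n$-particle contribution $\chit{n}$ to the Ising
susceptibility is, for every $n$, the \emph{diagonal of a rational function} of
$2n$ variables. The proof uses only Vandermonde's determinant and Cauchy's
formula for one simple pole, and dispenses with the Denef--Lipshitz theorem. It
produces the rational function \emph{in closed form}, and shows that
$\chit{n}(w)/2^n$ has \emph{integer coefficients}, with no rescaling of $w$.
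Integrals with a general algebraic integrand are treated by a separate
elementary argument.
\end{abstract}

\noindent{\bf AMS Classification scheme numbers}: 82B20, 05A15, 13F25, 32A27

\section{Introduction}

The magnetic susceptibility of the square lattice Ising model has expansions
with integer coefficients, because these coefficients count graphs. Wu, McCoy,
Tracy and Barouch~\cite{WMTB} split the susceptibility into an infinite sum of
multiple integrals $\chit{n}$. Each of these satisfies a linear differential
equation with polynomial coefficients~\cite{ONGP}, but the counting argument
does not apply to them individually. Series calculations nevertheless indicated
that, in a suitable variable $w$, every $\chit{n}(w)/2^n$ has integer
coefficients~\cite{nilpotent}.

Bostan, Boukraa, Christol, Hassani and Maillard~\cite{Big,Short} found the
structure behind this observation. Their main theorem is that \emph{$\chit{n}$
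is the diagonal of a rational function of $2n$ variables}, and is therefore
\emph{globally bounded}. Their proof has two parts. They first follow the square
roots of the integrand through an auxiliary ring of series, to show that
$\chit{n}$ is the diagonal of an \emph{algebraic} series in $n$ variables. They
then apply the theorem of Denef and Lipshitz~\cite{DL}, according to which an
algebraic series in $n$ variables is a partial diagonal of a rational series in
$2n$ variables. The depth lies in this second part, which rests on Henselisation
and \'etale ring maps (see~\cite{Yurkevich} for an exposition, and~\cite{AB} for
an effective counterpart). No rational function is written down.

We will see that both parts can be avoided. The algebraic quantities in the
integrand are \emph{the pole and the residue of one very simple rational
function}, so that Cauchy's formula removes all the square roots. A
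symmetrisation removes the factor $1/n!$, and a single substitution then turns
the integral into a diagonal.

These tools are classical. The $\chit{n}$'s were first obtained as $2n$-fold
integrals~\cite{WMTB}. The closest earlier calculation is that of Tracy and
Widom~\cite[Appendix~A]{TW}, who use the same residue to write $\chit{n}$, for
even $n$, as a contour integral of a rational function (different from ours), in
order to locate its singularities. The symmetrisation is the one familiar from
Weyl's integration formula~\cite{Weyl}, and the passage from constant terms to
diagonals is standard (see~\cite{BLS} for a general theory). Our contribution is
to observe that together they prove the theorem outright.

The whole proof is in section~\ref{general}. Sections~\ref{class}
and~\ref{algebraic} and the appendix concern other integrals, and are not needed
for it.

\section{Recalls on diagonals and series integrality}

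The \emph{diagonal} of a Taylor series
$F=\sum F_{m_1,\ldots,m_d}\,z_1^{m_1}\cdots z_d^{m_d}$ is
\[
\Diag(F)\;=\;\sum_{m\ge 0}F_{m,\ldots,m}\,w^m .
\]
When we speak of the diagonal of a rational function $P/Q$, it is understood
that $P$ and $Q$ are polynomials over $\mathbb{Q}$ and that $Q(0)\neq 0$. The
\emph{constant term} $\CT$ of a series in $w$, and in positive and negative
powers of other variables, is the sum of the terms which involve $w$ alone.

A series is \emph{globally bounded}~\cite{Christol} if its radius of convergence
is positive and a rescaling $w\to Nw$, with $N$ a positive integer, makes its
coefficients integers. If $P$ and $Q$ have integer coefficients and $Q(0)=1$,
then $P/Q=P\cdot\sum_{k\ge0}(1-Q)^k$ has integer coefficients, and so does its
diagonal. No rescaling is needed in that case.

\section{The Ising integrals are diagonals of explicit rational functions}

Let $n\ge1$. Indices $i,j$ run from $0$ to $n-1$. We write $\langle\cdot\rangle$
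for the mean value over $\Phi_1,\ldots,\Phi_{n-1}\in[0,2\pi]$, and we put
$\Phi_0=-(\Phi_1+\cdots+\Phi_{n-1})$. In the normalisation of~\cite{Big}, and
for small $w>0$,
\begin{equation}\label{def}
\chit{n}(w)\;=\;\frac{(2w)^n}{n!}\,
\Big\langle\, Y\cdot X^{n-1}\cdot\frac{1+X}{1-X}\cdot
\prod_{i<j}\frac{2-2\cos(\Phi_i-\Phi_j)}{(1-x_ix_j)^2}\,\Big\rangle ,
\end{equation}
where $X=\prod_i x_i$, $\;Y=\prod_i y_i$, and
\[
x_i=\frac{2w}{A_i+\sqrt{A_i^2-4w^2}},\qquad
y_i=\frac{1}{\sqrt{A_i^2-4w^2}},\qquad
A_i=1-2w\cos\Phi_i .
\]

\subsection{$\chit{1}$ as a first example}

For $n=1$ there is no integration, and
$\chit{1}=2w\,y_0\,(1+x_0)/(1-x_0)=2w/(1-4w)$, but the mechanism is already
visible. As a function of $u$, the fraction $1/\big(u-w(1+u)^2\big)$ has one
small pole, which is $x_0$, and its residue there is $y_0$. Hence
\[
\frac{\chit{1}}{2}\;=\;
\CT\Big(\frac{1+u}{1-u}\cdot\frac{w}{1-w\,(u+1/u+2)}\Big)
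\;=\;\Diag\Big(\frac{1+u}{1-u}\cdot\frac{t\,u}{1-t\,(1+u)^2}\Big),
\]
where the last form comes from putting $w=tu$. The coefficient of $(tu)^{m+1}$
in this rational function is $\sum_{k=0}^{m}\binom{2m+1}{k}=4^m$, as it should
be.

\subsection{The rational function for arbitrary $n$}\label{general}

Take $2n$ variables $t,\ u_0,\ldots,u_{n-1},\ z_1,\ldots,z_{n-1}$, and set
\begin{gather*}
z_0=\frac1{z_1\cdots z_{n-1}},\qquad U=u_0\cdots u_{n-1},\qquad
W=t\,U\,z_1\cdots z_{n-1},\qquad S_i=u_i+\frac1{u_i}+z_i+\frac1{z_i},\\
D=\prod_{i<j}\Big(1-\frac{z_j}{z_i}\Big),\qquad
g(u)=U^{n-1}\cdot\frac{1+U}{1-U}\cdot\prod_{i<j}\frac1{(1-u_iu_j)^2}.
\end{gather*}
We prove the following result.

\begin{quote}\em
For every $n\ge1$,
\begin{equation}\label{main}
\chit{n}(w)\;=\;2^n\cdot\Diag(R_n),\qquad\text{where}\qquad
R_n\;=\;\frac{W^n\cdot D\cdot g(u)}{\prod_{i}\,(1-W S_i)} .
\end{equation}
The function $R_n$ is a quotient of two polynomials in $2n$ variables with
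integer coefficients, the denominator being equal to $1$ at the origin. The
series $\chit{n}(w)/2^n$ has integer coefficients, and $\chit{n}$ is globally
bounded.
\end{quote}

Fix $0<w<1/5$, and let $z_i=\exp(\iota\Phi_i)$, where $\iota^2=-1$. Since
$|1-z_j/z_i|^2=2-2\cos(\Phi_i-\Phi_j)$, the mean value in~\eqref{def} is
$\big\langle\,|D|^2\cdot Y\,g(x)\,\big\rangle$.

\medskip\noindent{\bf Removing the factorial.}
We have $D=\Delta/M$, where $M=\prod_i z_i^{\,n-1-i}$ and
\[
\Delta\;=\;\prod_{i<j}(z_i-z_j)\;=\;\sum_\sigma \mathrm{sgn}(\sigma)\,\sigma(M)
\]
is Vandermonde's determinant, $\sigma$ running over the permutations of
$z_0,\ldots,z_{n-1}$. As $|z_i|=1$,
\[
\sum_\sigma\sigma(D)\;=\;\Delta\cdot\sum_\sigma
\frac{\mathrm{sgn}(\sigma)}{\sigma(M)}\;=\;\Delta\cdot\overline{\Delta}
\;=\;|D|^2 .
\]
Permutations preserve $Y g(x)$. They also preserve the mean value, which is the
Haar measure of the group $\{|z_i|=1,\ z_0\cdots z_{n-1}=1\}$. The $n!$ terms
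$\sigma(D)$ therefore contribute equally, and
\begin{equation}\label{sym}
\chit{n}(w)\;=\;(2w)^n\,\big\langle\, D\cdot Y\,g(x)\,\big\rangle .
\end{equation}

\medskip\noindent{\bf Removing the square roots.}
The roots of $wu^2-A_iu+w$ are $x_i$ and $1/x_i$. Thus
\[
u_i\,(1-wS_i)\;=\;w\,(u_i-x_i)\,(1/x_i-u_i),
\qquad\text{and}\qquad w\,(1/x_i-x_i)\;=\;1/y_i .
\]
Moreover $0<x_i<1/2$, because $A_i>3w$. For any $f$ holomorphic in the unit
disc, Cauchy's formula gives
\begin{equation}\label{cauchy}
y_i\,f(x_i)\;=\;\frac1{2\pi\iota}\oint_{|u_i|=1/2}
\frac{f(u_i)}{1-wS_i}\,\frac{du_i}{u_i}.
\end{equation}
The function $g$ is holomorphic in the unit polydisc, so we may
apply~\eqref{cauchy} to each of its variables. Then~\eqref{sym} says that
$\chit{n}/2^n$ is the mean value, over $|u_i|=1/2$ and $|z_j|=1$, of
\[
K\;=\;\frac{w^n\cdot D\cdot g(u)}{\prod_i\,(1-wS_i)} .
\]
Expand $g$ in its Taylor series, and each $1/(1-wS_i)$ in a geometric series.
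The moduli of the four terms of $wS_i$ add up to $9w/2<1$, so the resulting
series of monomials converges absolutely and can be integrated term by term.
Hence $\chit{n}/2^n=\CT(K)$, and this series converges for $0<w<1/5$.

\medskip\noindent{\bf Reading the constant term as a diagonal.}
The substitution $w\to W$ changes $K$ into $R_n$. Each $WS_i$ is a polynomial
divisible by $t$. The product $W^nD$ is also a polynomial, since
$1/z_0=z_1\cdots z_{n-1}$ and each other $z_i$ is the denominator of fewer than
$n$ factors of $D$. So $R_n$ has the announced form, and its Taylor series is
the above expansion of $K$ with $w$ replaced by $W$. This replacement reads
\[
w^m\,\prod_{i\ge0}u_i^{a_i}\,\prod_{j\ge1}z_j^{b_j}
\quad\longrightarrow\quad
t^m\,\prod_{i\ge0}u_i^{m+a_i}\,\prod_{j\ge1}z_j^{m+b_j},
\]
and the new monomial is on the diagonal exactly when all the $a_i$ and $b_j$
vanish. Hence $\Diag(R_n)=\CT(K)=\chit{n}/2^n$. The Taylor coefficients of $R_n$
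are integers, and the proof is complete. \hfill$\square$

\medskip\noindent{\bf Remark 1:}
The intermediate statement of~\cite{Big}, that $\chit{n}$ is the \emph{diagonal
of an algebraic function of $n$ variables}, is contained in this calculation.
By~\eqref{cauchy}, the constant term of $K$ with respect to the $u_i$'s alone is
the algebraic function $w^nD\,Yg(x)$. The substitution $w=t\,z_1\cdots z_{n-1}$
clears its negative powers, as above, and gives a Taylor series with diagonal
$\chit{n}/2^n$.

\medskip\noindent{\bf Remark 2:}
The coefficients of $\CT(K)$ can be computed on $|u_i|=r$ for any $0<r<1$, where
$|S_i|\le 2+r+1/r$. Letting $r\to1$ shows that the series converges for
$|w|<1/4$.

\medskip\noindent{\bf Remark 3:}
As a check, take $n=2$, so that $D=1-z_1^2$ and $g=\sum_k k^2\,U^k$. With
$c=z_1+1/z_1$, the coefficients of $u_i^{-1}$ and $u_i^{-2}$ in $1/(1-wS_i)$ are
$w+2c\,w^2+(3+3c^2)\,w^3+\cdots$ and $w^2+\cdots$. This gives the known
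expansion
\[
\chit{2}\;=\;4w^2\cdot\CT\Big((1-z_1^2)\,
\big(w^2+4c\,w^3+(10+10c^2)\,w^4+\cdots\big)\Big)\;=\;4w^4+80w^6+\cdots .
\]

\subsection{Other integrals of the Ising class}\label{class}

The last two steps do not depend on the particular form of $g$. For any rational
function $g$ which is regular at the origin, one takes the circles $|u_i|=r$
small enough, and then $w$ small enough, to obtain
\[
\big\langle\,Y\,g(x)\,\big\rangle\;=\;
\Diag\Big(\frac{g(u)}{\prod_i\,(1-WS_i)}\Big).
\]
The choice $g=(1+U)/(1-U)$ gives, up to normalisation, the integrals
$\Phi_H^{(n)}$ of~\cite{IsingClass}, in which the fermionic factor is left out.

\subsection{Integrals with a general algebraic integrand}\label{algebraic}

In~\cite[section 4.4]{Big} the theorem is extended to algebraic integrands
satisfying an analyticity condition. No closed formula can be expected in this
generality, but the Denef--Lipshitz theorem can still be avoided. The appendix
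proves the following two facts.

\begin{quote}\em
{\rm(A)} If $F(w^N)$ is the diagonal of a rational function, then so is $F(w)$,
with the same number of variables.

{\rm(B)} The diagonal of an algebraic series $f\in\mathbb{Q}[[z_1,\ldots,z_d]]$
is the diagonal of a rational function of $d+1$ variables.
\end{quote}

Let ${\cal A}(w,z_1,\ldots,z_d)$ be an algebraic function, given by a series
over $\mathbb{Q}$ in $w$ and the $z_j^{\pm1}$. Its termwise mean over the unit
torus is $F(w)=\CT({\cal A})$. Assume that, for some integer $L\ge1$,
\[
f\;=\;{\cal A}\big((t\,z_1\cdots z_d)^L,\,z_1,\ldots,z_d\big)
\]
is a Taylor series. Then $\Diag(f)=F(w^L)$, so that, by (B) and (A), \emph{$F$
is the diagonal of a rational function of $d+2$ variables}.

The assumption means that the coefficient of $w^m$ in ${\cal A}$ has a pole of
order at most $Lm$ in each $z_j$. It holds, for instance, for lattice Green
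functions, where ${\cal A}=1/(1-w\,\lambda(z))$ with $\lambda$ a Laurent
polynomial. By Remark~1 it also holds for $\chit{n}$, with $d=n-1$. If one gives
up the closed form~\eqref{main}, $n+1$ variables are therefore enough for
$\chit{n}$.

\section{Conclusion}

The $\chit{n}$'s are diagonals of rational functions for an elementary reason:
$x_i$ and $y_i$ are the pole and the residue of $du_i/\big(u_i(1-wS_i)\big)$,
and $1/(1-wS_i)$ is the generating function of walks on the square lattice. The
$2n$ variables of the theorem are the $n-1$ angles, one variable for each of the
$n$ square roots, and one for the temperature. Formula~\eqref{main} contains
neither a radical nor a factorial. It thus accounts for the integrality of
$\chit{n}(w)/2^n$ seen in the series, which is more than the global boundedness
established in~\cite{Big}.

\appendix
\section{From algebraic diagonals to rational diagonals}

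We prove the facts (A) and (B) of section~\ref{algebraic}. The first is the
usual multisection of a rational series. The second also follows from~\cite{DL}
and a multisection, so only the brevity of its proof is of interest here. That
proof combines Furstenberg's formula~\cite{Fu} with a preliminary monomial
substitution, an idea due to Safonov~\cite{Safonov}.

\subsection{Proof of (A)}

Let $F(w^N)=\Diag(P/Q)$, in the variables $z_1,\ldots,z_e$. Multiply $P$ and $Q$
by the product of the $Q(\zeta_1z_1,\ldots,\zeta_ez_e)$, taken over all tuples
of $N$-th roots of unity other than $(1,\ldots,1)$. This product has rational
coefficients, by Galois invariance, and does not vanish at the origin. The new
denominator is a polynomial in $z_1^N,\ldots,z_e^N$. In the new numerator, keep
only the monomials whose exponents are all multiples of $N$. This selects the
same kind of monomials in the Taylor series of $P/Q$. The result has the form
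$R(z_1^N,\ldots,z_e^N)$ with $R$ rational, and $\Diag(R)=F$.

\subsection{Proof of (B)}

Let $P(z,s)$ be a non-zero polynomial, of least degree in $s$, such that
$P(z,f)=0$. Then $h=P_s(z,f)$ is not zero, where subscripts $s$ and $u$ denote
partial derivatives. Put $Z=z_1\cdots z_d$, and write $|b|=b_1+\cdots+b_d$.

\medskip\noindent{\bf A monomial substitution.}
Let $z^a$ be the monomial of $h$ with lexicographically least exponent. Set
$B=1+|a|$ and $k=(B^d,B^{d-1},\ldots,B)$, and let $\phi$ be the substitution
$z_i\to z_iZ^{k_i}$, so that $\phi(z^b)=z^b\,Z^{k\cdot b}$.

If $z^b$ is another monomial of $h$, and $b$ first differs from $a$ in position
$i$, then $k\cdot(b-a)\ge B^{d+1-i}-|a|\,B^{d-i}>0$. Being a multiple of $B$,
the number $k\cdot(b-a)$ exceeds every $a_j$. Hence $\phi(z^b)$ is a proper
multiple of $\mu=\phi(z^a)$, and \emph{$\phi(h)/\mu$ is a Taylor series which
does not vanish at the origin}.

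Next, $\phi(z^b)$ is a power of $Z$ if and only if $z^b$ is one, and
$\phi(Z)=Z^N$ with $N=1+|k|$. Writing $F=\Diag(f)$, we get
$\Diag(\phi(f))=F(w^N)$.

Finally, $Z^{|b|}$ divides $\phi(z^b)$, so all but finitely many terms of
$\phi(f)$ are divisible by $\mu z_1^2$. We may therefore write
$\phi(f)=p+\mu\,v$, where $p$ is a polynomial and $v$ is a Taylor series
divisible by $z_1^2$.

\medskip\noindent{\bf Furstenberg's formula.}
Let $u$ be a new variable, and $Q(z,u)=\mu^{-2}\,P(\phi(z),\,p+\mu u)$.
Taylor's formula at $s=\phi(f)$ gives
\[
Q\;=\;(u-v)\cdot E,\qquad\text{where}\qquad
E\;\in\;\phi(h)/\mu\,+\,(u-v)\cdot\mathbb{Q}[[z,u]].
\]
Thus $E$ is an invertible Taylor series. The Laurent polynomial $Q$ has no
negative powers, so it is a polynomial.

Denote by a hat the substitution $z_1\to z_1u$. Then $\hat v/u$ is a Taylor
series vanishing at the origin, and $\hat Q/u=(1-\hat v/u)\,\hat E$ is a
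polynomial which does not vanish there. The rational function
\[
R\;=\;(\hat p+\hat\mu u)\cdot\frac{\widehat{Q_u}}{\hat Q/u}
\;=\;(\hat p+\hat\mu u)\cdot\sum_{r\ge0}\Big(\frac{\hat v}{u}\Big)^{r}
\;+\;u\cdot(\hat p+\hat\mu u)\cdot\frac{\widehat{E_u}}{\hat E}
\]
is therefore regular at the origin. Every monomial of the last term has a larger
degree in $u$ than in $z_1$. In the first term, the monomials with equal degrees
in $u$ and $z_1$ add up to $\hat p+\hat\mu\hat v=\widehat{\phi(f)}$. Hence
$\Diag(R)=\Diag(\phi(f))=F(w^N)$, and (A) completes the proof.

\end{document}
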